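\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Deg}{\operatorname{Deg}}
\newcommand{\E}{\mathcal{E}}

\title[Khas'minskii functions and the Omori--Yau principle]{Two-sided Khas'minskii functions and the full Omori--Yau maximum principle for graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a connected, locally finite graph satisfies the weak Omori--Yau maximum principle if and only if it has a strictly subharmonic exhaustion function with bounded Laplacian. A sharp version holds without local finiteness. For the physical Laplacian we also find the exact volume growth test for the full Omori--Yau principle, which includes a gradient condition. The critical exponent is $9/4$, compared with $3$ for the weak principle.
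\end{abstract}

\maketitle

\section*{Introduction}

Consider on an infinite connected graph the physical Laplacian
$$\Delta f(x)=\sum_{y\sim x}(f(x)-f(y)),$$
or more generally the weighted Laplacian of Keller and Lenz \cite{KL}. The graph is stochastically complete when the heat semigroup preserves the constants. Huang \cite[Theorem 2.2]{Huang} proved that this is equivalent to the weak Omori--Yau maximum principle: every bounded function $f$ has a maximizing sequence along which $\liminf\Delta f\ge0$. For manifolds this is due to Pigola, Rigoli and Setti \cite{PRS}. Huang deduced a criterion of Khas'minskii type, by which a supersolution of $\Delta\gamma+\lambda\gamma=0$ tending to infinity forces stochastic completeness, and he conjectured the converse.

The converse follows from a theorem of Spieksma \cite{Spieksma} on Markov chains. Shteynberg and Wojciechowski \cite{SW} give such a characterization for stochastic completeness at infinity, and Mari and Valtorta \cite{MV} treat manifolds. For characterizations by nonlinear equations see \cite{SZ,BHSW}. The general converse theorems produce supersolutions, so they control $\Delta\gamma$ from one side. More is known in two special cases. On a stochastically complete, weakly spherically symmetric graph, there are solutions of $\Delta\gamma=-1$ and of $\Delta\gamma+\lambda\gamma=0$ tending to infinity; see \cite[Section 5.3]{Huang} and \cite[Theorem 5.4]{SW}. On a recurrent, locally finite graph, Nachmias and Peres \cite{NP} construct a function that tends to infinity and is harmonic off one vertex.

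Our first main result, Theorem \ref{main}, gives two-sided control without symmetry or recurrence. A locally finite graph satisfies the weak Omori--Yau principle if and only if there is a function $\gamma$ with
$$\gamma\to+\infty\qquad\text{and}\qquad -1\le\Delta\gamma<0 .$$
On an arbitrary weighted graph the same holds with $-1\le\Delta\gamma\le\rho$, where $\rho$ is any function that dominates the jump rates into each fixed vertex, in the sense of Definition \ref{adm}. Examples show that this condition on $\rho$ cannot be relaxed, and that the exact solutions of the symmetric case need not exist even on a tree of bounded degree.

The original principle of Omori \cite{Omori} and Yau \cite{Yau} also asks that the gradient tend to zero along the maximizing sequence. On a graph the appropriate quantity is the upward gradient, which vanishes at maximum points. One would like stochastic completeness to imply this full principle. It does so for functions with $\Delta f$ bounded above (Theorem \ref{gradient}), but not in general, and our second main result measures the gap exactly. For the physical Laplacian and any nondecreasing function $v$, the bound $\#B_r\le v(r)$ on the size of balls implies the full principle if and only if
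$$\sum_{r=1}^\infty\Big(\frac{r}{v(r)}\Big)^{4/5}=+\infty$$
(Theorem \ref{sharp}). The same test governs the existence of an exhaustion with both bounded gradient and bounded Laplacian. Thus the critical growth is $r^{9/4}$. For the weak principle it is $r^3$, by results of Wojciechowski \cite{Woj} and of Grigor'yan, Huang and Masamune \cite{GHM}; the criteria in intrinsic metrics \cite{Folz,HKS,GHHS} also concern the weak principle. We treat the $\ell^p$ gradient for all $1\le p<\infty$. The critical exponent is then $3(p+1)/(p+2)$.

Section 1 fixes the setting and recalls some facts on Green functions. Section 2 introduces the full maximum principle, and Section 3 contains the two-sided Khas'minskii theorem. The volume test and its sharpness are proved in Section 4. The last section gives examples that mark the limits of these results.

\section{Foundations}

We work in the setting of \cite{KL,Huang}. A graph $(V,b,\mu)$ consists of a countably infinite set $V$, a function $\mu:V\to(0,\infty)$, viewed as a measure, and a symmetric function $b:V\times V\to[0,\infty)$ that vanishes on the diagonal and satisfies
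$$\Deg(x):=\frac1{\mu(x)}\sum_y b(x,y)<\infty .$$
Vertices $x,y$ are neighbors if $b(x,y)>0$. \emph{All graphs are assumed connected.} The Laplacian
$$\Delta f(x)=\frac1{\mu(x)}\sum_y b(x,y)(f(x)-f(y))$$
acts on the space $F$ of functions for which these sums converge absolutely. With this sign, $f$ is subharmonic if $\Delta f\le0$. We write $f^*=\sup_V f$. An \emph{exhaustion} is a nonnegative $\gamma\in F$ such that every set $\{\gamma\le t\}$ is finite.

\begin{thm}[\cite{KL}, {\cite[Theorem 2.2]{Huang}}]\label{known}
Stochastic completeness is equivalent to each of the following properties.
\begin{enumerate}
\item For every $\lambda>0$, the only bounded nonnegative solution of $\Delta u+\lambda u=0$ is $u=0$.
\item The weak Omori--Yau maximum principle: for every bounded $f$ and every $\alpha>0$ one has $\sup_{\{f>f^*-\alpha\}}\Delta f\ge0$.
\end{enumerate}
\end{thm}

Let $W:V\to[0,\infty)$ be not identically zero and put $H=\Delta+W$. On finitely supported functions,
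$$\E(f,g)=\sum_x Hf(x)g(x)\mu(x)$$
is a symmetric nonnegative bilinear form. For a finite set $K$ and $y\in K$, let $G^K(\cdot,y)$ be the function that vanishes off $K$ and solves $HG^K(\cdot,y)=1_y/\mu(y)$ on $K$. Then
\begin{equation}\label{reproduce}
\E(f,G^K(\cdot,y))=f(y)\qquad\text{if $f$ vanishes off $K$.}
\end{equation}
As $K$ increases to $V$, the nonnegative kernels $G^K$ increase to the Green function $G=G_W$. It is finite, positive and symmetric, with $G(\cdot,y)\in F$ and $HG(\cdot,y)=1_y/\mu(y)$; see \cite{KPP}. The maximum principle on finite sets, together with $H1=W$, gives
\begin{equation}\label{green}
G(x,y)\le G(x,x),\qquad \sum_y G(x,y)W(y)\mu(y)\le1 .
\end{equation}
For $\psi\ge0$ with $\sum\psi\mu<\infty$, put $G\psi=\sum_yG(\cdot,y)\psi(y)\mu(y)$. By \eqref{green} and Tonelli's theorem,
\begin{equation}\label{potential}
G\psi(x)\le G(x,x)\sum\psi\mu,\qquad G\psi\in F,\qquad HG\psi=\psi .
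\end{equation}
Finally, if $u\ge0$ and $Hu\ge0$, then $b(x,y)u(y)\le\mu(x)(\Deg(x)+W(x))u(x)$. Iteration along a path gives the Harnack inequality $u(y)\le C_{x,y}u(x)$, with $C_{x,y}$ independent of $u$.

\section{Full Omori--Yau maximum principle}

For $1\le p<\infty$ set
\begin{align*}
|\nabla f|_p(x)&=\Big(\frac1{\mu(x)}\sum_yb(x,y)|f(y)-f(x)|^p\Big)^{1/p},\\
|\nabla^+f|_p(x)&=\Big(\frac1{\mu(x)}\sum_yb(x,y)(f(y)-f(x))_+^p\Big)^{1/p}.
\end{align*}
At a maximum point of $f$ we have $\Delta f\ge0$ and $|\nabla^+f|_p=0$. The indicator function of a vertex shows that on no graph can $|\nabla f|_p$ be required to be small there. This leads to the following definition.

\begin{defi}
A graph satisfies $(\mathrm{OY}_p)$ if for every $f\in F$ with $f^*<\infty$ there are vertices $x_n$ such that
\begin{equation}\label{OY}
f(x_n)\to f^*,\qquad\liminf_{n\to\infty}\Delta f(x_n)\ge0,\qquad|\nabla^+f|_p(x_n)\to0 .
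\end{equation}
We call $(\mathrm{OY}_2)$ the \emph{full Omori--Yau maximum principle}.
\end{defi}

Each $(\mathrm{OY}_p)$ implies the weak principle. The familiar exponential substitution gives a partial converse.

\begin{thm}\label{gradient}
A graph is stochastically complete if and only if every $f\in F$ with $f^*<\infty$ admits vertices $x_n$ such that
$$f(x_n)\to f^*,\qquad \Delta f(x_n)\ge n|\nabla^+f|_2^2(x_n)-\frac1n .$$
In that case \eqref{OY} holds for all $p\ge2$ whenever $\Delta f$ is bounded above.
\end{thm}

\begin{proof}
The condition implies the weak principle. Conversely, apply the weak principle to $g=e^{2n(f-f^*)}$. We obtain $x_n$ with $g(x_n)>1/2$ and $\Delta g(x_n)>-1$. The first inequality gives $f(x_n)\to f^*$. Since $e^t-1\ge t+t_+^2/2$, the second gives
$$1>-\Delta g(x_n)\ge 2n\,g(x_n)\big(n|\nabla^+f|_2^2(x_n)-\Delta f(x_n)\big),$$
and the required bound follows. For the last assertion, note that $|\nabla^+f|_p^p\le(f^*-f)^{p-2}|\nabla^+f|_2^2$ when $p>2$.
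\end{proof}

As on manifolds, general functions can be handled with an exhaustion of bounded gradient.

\begin{lem}\label{easy}
If there is an exhaustion $\gamma$ with $\Delta\gamma\ge-1$ and $|\nabla\gamma|_p\le1$, then $(\mathrm{OY}_p)$ holds.
\end{lem}

\begin{proof}
The function $f-\gamma/n$ attains its maximum at some $x_n$. Thus
$$f(y)-f(x_n)\le\frac{\gamma(y)-\gamma(x_n)}n\le\frac{\gamma(y)}n\qquad\text{for all }y.$$
It follows that $f(x_n)\to f^*$, $\Delta f(x_n)\ge-1/n$ and $|\nabla^+f|_p(x_n)\le1/n$.
\end{proof}

\section{Two-sided Khas'minskii criterion}

\begin{defi}\label{adm}
A function $\rho:V\to[0,\infty)$ is \emph{admissible} if for every $z\in V$ and $\eta>0$,
$$b(z,y)\le\eta\,\rho(y)\mu(y)\qquad\text{for all but finitely many }y.$$
\end{defi}

Admissibility is preserved by positive multiples and by changes on a finite set. The function $0$ is admissible exactly when the graph is locally finite. The function $1$ is admissible if $\inf\mu>0$.

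Every graph has an admissible $\rho$ with $\sum\rho\mu\le\varepsilon$, for any given $\varepsilon>0$. Indeed, enumerate $V=\{z_1,z_2,\dots\}$ and choose $c_n>0$ such that $m=\sum_nc_nb(z_n,\cdot)$ is summable. Take finite sets $K_j$ with $\sum_{y\notin K_j}m(y)\le2^{-j}\varepsilon$, and define $\rho$ by $\rho\mu=m\sum_{j\ge1}1_{V\setminus K_j}$.

\begin{thm}\label{main}
Let $\rho$ be an admissible function on a graph $(V,b,\mu)$. Then these properties are equivalent:
\begin{enumerate}
\item the graph is stochastically complete;
\item the weak Omori--Yau maximum principle holds;
\item there is an exhaustion $\gamma$ with $-1\le\Delta\gamma\le\rho$ on $V$.
\end{enumerate}
If the graph is locally finite, they are also equivalent to:
\begin{enumerate}
\item[(4)] there is an exhaustion $\gamma$ with $-1\le\Delta\gamma<0$ on $V$.
\end{enumerate}
\end{thm}

By Theorem \ref{known}, this is the case $\sigma=1$ of the next result.

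\begin{thm}\label{weighted}
Let $\rho$ be admissible and let $\sigma:V\to[0,\infty)$ be not identically zero. An exhaustion $\gamma$ with
$$-\sigma\le\Delta\gamma\le\rho$$
exists if and only if, for every $\lambda>0$, the only bounded nonnegative solution of $\Delta u+\lambda\sigma u=0$ is $u=0$. In that case, if $\rho=0$, one can also arrange that $\Delta\gamma<0$ wherever $\sigma>0$.
\end{thm}

\begin{rem}
Let $\sigma$ be the indicator function of a vertex. The condition then holds on every recurrent graph, because bounded subharmonic functions are constant there. Taking $\rho=0$ recovers the theorem of Nachmias and Peres \cite{NP}.
\end{rem}

The main difficulty is that Green functions need not vanish at infinity. We deal with it by constructing solutions that are large where the Green function stays away from zero. The method, a comparison of transfinite diameter and Chebyshev constant, goes back to Evans \cite{Evans} and Nakai \cite{Nakai}; see Ancona \cite{Ancona} for related results on symmetric elliptic operators. Admissibility allows us to carry it out without local finiteness.

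In the next two lemmas, $W$ is admissible and not identically zero, $H=\Delta+W$ and $G=G_W$. We fix $o\in V$ and $\delta>0$, and put
$$I=\{x\in V:G(o,x)>\delta\}.$$
By admissibility and \eqref{green}, for every finite set $B$ and every $\eta>0$ there is a finite set $B'\supseteq B$ with
\begin{equation}\label{tail}
\sum_{y\notin B'}b(z,y)G(y,x)\le\eta\qquad\text{for all }z\in B,\ x\in V.
\end{equation}

\begin{lem}\label{energy}
For every $M>0$ there are a finite set $B$ and an integer $N\ge2$ such that
$$\sum_{i\ne j}G(x_i,x_j)>MN^2\qquad\text{for all }x_1,\dots,x_N\in I\setminus B.$$
\end{lem}

\begin{proof}
Choose a finite set $B\ni o$ with
$$(M+1)\big(G(o,o)-G^B(o,o)\big)\le\delta^2/4 .$$
Put $\psi=G^B(\cdot,o)$ and choose $\eta>0$ with $\eta\sum_z\psi(z)\le\delta/2$. Take $B'$ as in \eqref{tail}, and an integer $N\ge2$ with $N\ge G(y,y)$ for all $y\in B'$.

Suppose that $x_1,\dots,x_N\in I\setminus B$ violate the assertion. Choose a finite set $K$, containing $B$ and these points, such that $G^K(o,x_i)>\delta$ for all $i$. Define
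$$g_i=\min\{G^K(\cdot,x_i),N\},\qquad\varphi=\frac1N\sum_{i=1}^Ng_i .$$
A minimum of two supersolutions is a supersolution, so $Hg_j\ge0$ on $K$. By \eqref{reproduce},
$$\E(g_j,g_i)\le\E(g_j,G^K(\cdot,x_i))=g_j(x_i)\le\min\{G(x_i,x_j),N\}.$$
Using the bound $N$ for $i=j$ and the other bound for $i\neq j$, we get $\E(\varphi,\varphi)\le M+1$.

By \eqref{green} and the choice of $N$, we have $g_i=G^K(\cdot,x_i)$ on $B'$. Hence $\varphi(o)>\delta$. Also, for $z\in B$, since $z\ne x_i$,
$$\mu(z)Hg_i(z)=\sum_{y\notin B'}b(z,y)\big(G^K(y,x_i)-g_i(y)\big)\le\eta .$$
Therefore $\E(\varphi,\psi)\le\delta/2$. With $\psi'=G^K(\cdot,o)$, formula \eqref{reproduce} gives
$$\E(\psi'-\psi,\psi'-\psi)=G^K(o,o)-G^B(o,o).$$
The Cauchy--Schwarz inequality now yields the contradiction
$$\delta<\varphi(o)=\E(\varphi,\psi)+\E(\varphi,\psi'-\psi)\le\frac\delta2+\frac\delta2 .$$
\end{proof}

Let $\mathcal H$ be the set of all $h\in F$ such that
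$$Hh=0,\qquad0\le h(x)\le G(x,x)\ \text{ for all }x,\qquad\sum Wh\mu\le1 .$$
This set is convex and contains $0$.

\begin{lem}\label{evans}
For every $M>0$ there is $h\in\mathcal H$ with $h\ge M$ at all but finitely many points of $I$.
\end{lem}

\begin{proof}
If $y_n$ are distinct vertices, then by \eqref{green} a subsequence of $G(\cdot,y_n)$ converges pointwise. Its limit $h$ lies in $\mathcal H$. Indeed, the bounds follow from \eqref{green} and Fatou's lemma. Moreover, \eqref{tail} shows that $h\in F$ and allows passage to the limit in the equation $HG(\cdot,y_n)(z)=0$, which holds for large $n$.

Suppose that the assertion fails for $M$. Then $\{x\in I:h(x)<M\}$ is infinite for every $h\in\mathcal H$. Take $B$ and $N$ from Lemma \ref{energy}, applied with $M+1$. By convexity of $\mathcal H$ we can choose, successively for $j=1,\dots,N$, a sequence $(y_{j,n})_n$ of distinct points of $I\setminus B$ and a function $h_j\in\mathcal H$ such that
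$$\sum_{i<j}h_i(y_{j,n})\le(j-1)M\quad\text{for all }n,\qquad G(\cdot,y_{j,n})\to h_j .$$
Now select $x_N,x_{N-1},\dots,x_1$ in this order. Let $x_i=y_{i,n}$, with $n$ so large that $G(x_j,x_i)\le h_i(x_j)+1$ for all $j>i$. Then
$$\sum_{i\ne j}G(x_i,x_j)\le2\sum_{j=1}^N(j-1)(M+1)\le(M+1)N^2,$$
contrary to Lemma \ref{energy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weighted}]
One direction is the usual Khas'minskii argument. Suppose that $\gamma$ exists and that $u\ge0$ solves $\Delta u+\lambda\sigma u=0$ with $u^*=1$. Choose $0<t<\lambda/2$ so small that $u-t\gamma>1/2$ somewhere. The maximum points of $u-t\gamma$ form a nonempty finite set, so one of them, say $x$, has a neighbor outside this set. As $u(x)>1/2$, we reach the contradiction
$$0<\Delta(u-t\gamma)(x)\le\sigma(x)(t-\lambda u(x))\le0 .$$

For the other direction, fix $o\in V$ with $\sigma(o)>0$, and let $0<\lambda<1$. We first construct a nonnegative $w\in F$ with
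\begin{equation}\label{block}
-2\lambda\sigma\le\Delta w\le\lambda\rho,\qquad w(o)\le2\lambda,\qquad w\ge\tfrac12\ \text{ off a finite set.}
\end{equation}
For a finite set $A\ni o$, put
$$W_0=\lambda\sigma1_A,\qquad W_1=\lambda\rho1_{V\setminus A},\qquad W=W_0+W_1 .$$
Then $W$ is admissible and nonzero. Let $q=G_WW_0$ and $u=1-q$. By \eqref{green} and \eqref{potential},
$$0\le u\le1,\qquad\Delta u=-W_0u+W_1q .$$
In particular $\Delta u+\lambda\sigma u=0$ on $A$. Let $A$ increase to $V$ along a sequence. By dominated convergence, every pointwise subsequential limit of the functions $u$ solves this equation on $V$, and so vanishes. We may therefore fix $A$, containing any prescribed finite set, such that $u(o)\le\lambda$.

The Harnack inequality for $G_W(\cdot,x)$ gives $C>0$ such that
$$q(x)=\sum_{y\in A}G_W(y,x)W_0(y)\mu(y)\le C\,G_W(o,x)\qquad\text{for all }x.$$
With $\delta=1/(2C)$ we thus have $u\ge1/2$ off $I$. Choose $M$ with
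$$G_W(x,x)+G_{W_0}(x,x)\le\lambda M\qquad\text{for all }x\in A,$$
and take $h$ from Lemma \ref{evans}. Since $\sum W_1h\mu\le1$, it follows from \eqref{potential} that $\tilde h=h+G_{W_0}(W_1h)$ belongs to $F$ and satisfies
$$(\Delta+W_0)\tilde h=0,\qquad\tilde h\ge h,\qquad\tilde h\le\lambda M\ \text{ on }A.$$
Put $w=u+\tilde h/M$. Then $w(o)\le2\lambda$, $w\le2$ on $A$, and $w\ge1/2$ off a finite set. Moreover,
\begin{equation}\label{equation}
\Delta w=-W_0w+W_1q .
\end{equation}
This proves \eqref{block}.

Let $w_n$ be such a function for $\lambda_n=2^{-n-1}$, $n\ge1$, with the sets $A_n$ increasing to $V$. Put $\gamma=\sum_nw_n$, so that $\gamma(o)\le1$. Summing the lower bounds for $\Delta w_n(x)$ gives
$$\sum_yb(x,y)\gamma(y)\le\mu(x)\big(\Deg(x)\gamma(x)+\sigma(x)\big).$$
By connectedness, $\gamma$ is finite everywhere and lies in $F$. Hence $\Delta$ may be applied term by term, and $-\sigma\le\Delta\gamma\le\rho$. For each $n$ we have $\gamma\ge n/2$ off a finite set, so $\gamma$ is an exhaustion.

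Finally let $\rho=0$. By \eqref{equation} and the Harnack inequality, each $w_n$ is positive. So $\Delta\gamma=-\sigma\sum_n\lambda_n1_{A_n}w_n$ is negative wherever $\sigma>0$.
\end{proof}

\section{Applications to the physical Laplacian}

Throughout this section the graph is locally finite and
\begin{equation}\label{kernel}
b(x,y)\le\mu(x)\mu(y)\qquad\text{for all }x,y.
\end{equation}
This includes the physical Laplacian of an \emph{unweighted} graph, where $b\in\{0,1\}$ and $\mu=1$. Let $r(x)$ be the number of edges in a shortest path from a fixed root to $x$. The spheres $S_R=\{x:r(x)=R\}$ and the balls $B_R=\{x:r(x)\le R\}$ are finite. We fix $1\le p<\infty$ and write
$$\theta=\frac{p+2}{2p+1}\in\Big(\frac12,1\Big].$$

\subsection{A criterion for the full principle}

The key step is a cut-off function whose Laplacian is controlled by the width and the volume of a single annulus.

\begin{lem}\label{cutoff}
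Let $a,\ell\ge1$ be integers, $A=\{x:a\le r(x)\le a+2\ell\}$ and $N=\mu(A)$. There is $\chi:V\to[0,1]$, equal to $0$ where $r\le a$ and to $1$ where $r\ge a+2\ell$, such that
$$|\Delta\chi|\le\frac{100N}{\ell^3}\,1_A,\qquad|\nabla\chi|_p\le N^{1/p}\,1_A .$$
\end{lem}

\begin{proof}
Put $\kappa=100N/\ell^3$ and $D=\{a\le r<a+\ell\}$. Consider all $w:V\to[0,1]$ such that $w=0$ where $r<a$, $w=1$ where $r\ge a+\ell$, and $\Delta w\ge-\kappa$ on $D$. They form a compact set containing $1_{\{r\ge a\}}$. Choose one that minimizes $\sum_Dw$. Lowering $w$ at one vertex does not decrease $\Delta w$ at any other vertex. Hence
$$\Delta w=-\kappa\qquad\text{on }D\cap\{w>0\}.$$

We claim that $w=0$ on $S_a$. Let
$$U=\{w>0\}\cap B_{a+\ell},\qquad s_j=\mu(U\cap S_{a+j}),\qquad M_k=s_0+\dots+s_k,$$
and suppose that $s_0>0$. Put $g=1-w$. If $x\in U\cap D$, then $g=1$ at all neighbors of $x$ outside $U$. Therefore
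\begin{equation}\label{super}
\kappa\mu(x)\le\sum_{y\in U}b(x,y)(g(x)-g(y)),
\end{equation}
and in particular $g(x)>0$. Let $\varphi$ be a function on $U$ vanishing on $S_{a+\ell}$. For $x,y\in U\cap D$ we have Picone's inequality
$$\Big(\frac{\varphi(x)^2}{g(x)}-\frac{\varphi(y)^2}{g(y)}\Big)(g(x)-g(y))\le(\varphi(x)-\varphi(y))^2 .$$
Multiply \eqref{super} by $\varphi(x)^2/g(x)$ and sum over $U\cap D$. As $g=0$ on $S_{a+\ell}$, we obtain
$$\kappa\sum_U\varphi^2\mu\le\frac12\sum_{x,y\in U}b(x,y)(\varphi(x)-\varphi(y))^2 .$$
For radial functions, \eqref{kernel} turns this into
\begin{equation}\label{hardy}
\kappa\sum_{j<\ell}s_j\varphi_j^2\le\sum_{j<\ell}s_js_{j+1}(\varphi_j-\varphi_{j+1})^2\qquad\text{whenever }\varphi_\ell=0 .
\end{equation}
The choice $\varphi_j=1_{\{j\le k\}}$ gives $\kappa M_k\le s_ks_{k+1}$ for $k<\ell$. So $s_0,\dots,s_\ell$ are positive and $s_1\ge\kappa$. Next, for $0\le k<m\le\ell$, take
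$$\varphi_j=\sum_{\max\{j,k\}\le i<m}\frac1{s_is_{i+1}} .$$
Then \eqref{hardy} gives $\kappa M_k\varphi_0\le1$. Since $\sum_{k\le i<m}\sqrt{s_is_{i+1}}\le M_m$, convexity of $t\mapsto t^{-2}$ gives $\varphi_0\ge(m-k)^3/M_m^2$. Thus
\begin{equation}\label{recursion}
M_m^2\ge\kappa M_k(m-k)^3 .
\end{equation}
Let $c>0$ be the minimum of $M_m/(\kappa m^3)$ over $1\le m\le\ell$. If it is attained at $m=1$, then $c\ge1$. If it is attained at $m\ge2$, take $k=\lfloor m/2\rfloor$, for which $k(m-k)\ge2m^2/9$. Then \eqref{recursion} gives $c^2\ge(2/9)^3c$. In both cases $c>1/100$, so that $N\ge M_\ell>\kappa\ell^3/100=N$. This contradiction proves the claim.

We now have $w=0$ where $r\le a$ and $w=1$ where $r\ge a+\ell$. It follows that $\Delta w\ge-\kappa$ on all of $V$. The argument used only that $r$ has finite level sets and changes by at most $1$ along an edge. Apply it to $2a+2\ell-r$ in place of $r$, and subtract the resulting function from $1$. This yields $w':V\to[0,1]$ with $\Delta w'\le\kappa$ on $V$, such that $w'=0$ where $r\le a+\ell$ and $w'=1$ where $r\ge a+2\ell$. In particular $w'\le w$, with equality off $A$.

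We finish with the obstacle argument behind the Lewy--Stampacchia inequality \cite{LS}. Among all $\chi$ with $w'\le\chi\le w$ and $\Delta\chi\ge-\kappa$, choose one minimizing $\sum_A\chi$. At each vertex $x$, either $\Delta\chi(x)=-\kappa$ or $\chi(x)=w'(x)$. In the second case $\Delta\chi(x)\le\Delta w'(x)\le\kappa$. Hence $|\Delta\chi|\le\kappa$. Finally, $\chi$ varies only along edges with both ends in $A$. So $\Delta\chi$ and $|\nabla\chi|_p$ vanish off $A$, and \eqref{kernel} gives $|\nabla\chi|_p^p\le\mu(A)$.
\end{proof}

\begin{thm}\label{volume}
Suppose that a locally finite graph satisfies \eqref{kernel} and
$$\sum_{r=1}^\infty\Big(\frac r{\mu(B_r)}\Big)^\theta=+\infty .$$
Then it has an exhaustion $\gamma$ with $|\Delta\gamma|\le1$ and $|\nabla\gamma|_p\le1$. In particular, $(\mathrm{OY}_p)$ holds.
\end{thm}

\begin{proof}
Put $v(r)=\max\{\mu(B_r),r\}$. Then $\sum(r/v(r))^\theta$ diverges, since it either has infinitely many terms equal to $1$ or has the same tail as the given series. For $R=1,2,4,8,\dots$ define
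$$t=t_R=\Big(\frac{v(2R)}R\Big)^{1/(2p+1)}\ge1,\qquad\ell=\lceil t^{p-1}\rceil\le2t^{p-1}.$$
Since $v$ is nondecreasing,
$$\sum_{2R\le r<4R}\Big(\frac r{v(r)}\Big)^\theta\le8R\,t_R^{-p-2},$$
and so $\sum_RRt_R^{-p-2}=\infty$. Discard those $R$ for which $t^{2p+1}>R^2$. They contribute at most $\sum_RR^{1-2\theta}<\infty$. For the remaining ones $\ell=o(R)$, so after discarding finitely many more we have $R\ge2\ell+1$.

For each remaining $R$, the set $\{R\le r<2R\}$ contains $n=\lfloor R/(2\ell+1)\rfloor\ge R/(6\ell)$ disjoint annuli, each consisting of $2\ell+1$ consecutive spheres. At least $n/2$ of them have measure at most
$$2v(2R)/n\le12\,\ell\,t^{2p+1}\le24\,t^{3p}.$$
For each of these, Lemma \ref{cutoff} gives a function $\chi$ with
$$|\Delta\chi|\le1200\,t^{2p+1}\ell^{-2}\le1200\,t^3,\qquad|\nabla\chi|_p\le24\,t^3 .$$
Let $\gamma$ be the sum of the functions $\chi/(1200\,t^3)$ over all these annuli and all remaining $R$. At each vertex only finitely many terms are nonzero. The annuli are disjoint, so $|\Delta\gamma|\le1$ and $|\nabla\gamma|_p\le1$. On $\{r\ge2R\}$ the terms belonging to $R$ add up to at least
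$$\frac R{12\ell}\cdot\frac1{1200\,t^3}\ge\frac{R\,t^{-p-2}}{28800}.$$
Hence $\gamma$ is an exhaustion, and Lemma \ref{easy} applies.
\end{proof}

\begin{rem}
For $p=2$, take a smooth $\phi:[0,\infty)\to[0,1]$ with compact support and $\phi=1$ on $[0,1]$. The functions $\phi(\gamma/n)$ are finitely supported and tend to $1$ pointwise. By Taylor's formula, their gradients and Laplacians are uniformly $O(1/n)$. So the graph has Laplacian cut-off functions.
\end{rem}

\subsection{The symmetric case and sharpness}

We use the anti-trees of Wojciechowski \cite{Woj}. Given positive integers $s_r$ with $s_0=1$, take disjoint sets $S_r$ of $s_r$ vertices, and join each vertex of $S_r$ to each vertex of $S_{r+1}$. Given positive numbers $\Phi_r$, let $f$ be the radial function that vanishes at the root and increases from $S_r$ to $S_{r+1}$ by
$$d_r=\frac{\Phi_r}{s_rs_{r+1}} .$$
With $\Phi_{-1}=0$, we have on $S_r$
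\begin{equation}\label{radial}
\Delta f=-\frac{\Phi_r-\Phi_{r-1}}{s_r},\qquad|\nabla^+f|_p=s_{r+1}^{1/p}\,d_r .
\end{equation}
To keep $\Delta f=-1$, the flux $\Phi_r$ has to grow. We shall reset it from time to time at a small sphere, where the gradient is large instead.

\begin{thm}\label{example}
Let $v:\{1,2,\dots\}\to(0,\infty)$ be nondecreasing, with $\sum_r(r/v(r))^\theta<\infty$. There is a stochastically complete anti-tree with $\#B_r\le\min\{v(r),r^3\}$ for all large $r$, and a bounded function $f$ on it, such that at every vertex
$$\Delta f=-1\qquad\text{or}\qquad|\nabla^+f|_p\ge\tfrac12 .$$
In particular, $(\mathrm{OY}_p)$ fails.
\end{thm}

\begin{proof}
Since $2\theta>1$, we may replace $v(r)$ by $\min\{v(r),r^3\}$. Put $\omega(r)=\inf_{j\ge r}v(j)/j$. This function is nondecreasing, $\omega(r)\le r^2$, and
$$\omega(r)^{-\theta}\le\sum_{k:\,2^{k+1}>r}\Big(\frac{2^{k+1}}{v(2^k)}\Big)^\theta .$$
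Consequently
\begin{equation}\label{omega}
\sum_{r\ge1}\omega(r)^{-\theta}\le\sum_{k\ge0}2^{k+1}\Big(\frac{2^{k+1}}{v(2^k)}\Big)^\theta<\infty,
\end{equation}
because for $k\ge1$ the $k$-th term is at most $16\sum_{2^{k-1}<r\le2^k}(r/v(r))^\theta$. In particular $\omega(r)\to\infty$.

We divide the radii $1,2,\dots$ into consecutive intervals, called cells. For the cell starting at radius $a$, define $t\ge1$ by $t^{2p+1}=\max\{1,\omega(a)/100\}$, and put
$$\ell=\lceil t^{p-1}\rceil,\qquad m=\lceil t^3\rceil,\qquad n=\lceil t^{2p+1}\rceil,\qquad N=\ell n .$$
The cell has length $L=\ell+3$, and its spheres have the sizes
$$m,\ N,\ \underbrace{n,\dots,n}_{\ell},\ N .$$
We have $t^{p-1}\le L\le5t^{p-1}$ and $t^{3p}\le N\le4t^{3p}$. So the cell contains $m+3N\le14t^{3p}\le14t^{2p+1}L$ vertices. Also $L=o(a)$, because $t^{2p+1}\le a^2$. For large $r$, the cells meeting $B_r$ therefore have total length at most $2r$, and
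$$\#B_r\le1+\frac{28}{100}\,r\omega(r)\le r\omega(r)\le v(r).$$
By \cite[Theorem 1.4]{GHM}, an unweighted graph with $\#B_r=O(r^3)$ is stochastically complete. This applies to our graph.

Set $\Phi_0=1$. In each cell put $\Phi_a=N$, and $\Phi_r=\Phi_{r-1}+s_r$ for its other radii. By \eqref{radial}, $\Delta f=-1$ except possibly on the first sphere of each cell. On that sphere $d_a=1/m$, and
$$|\nabla^+f|_p=N^{1/p}/m\ge1/2 .$$

It remains to show that $f$ is bounded. Throughout a cell, $\Phi_r\le4N$. The first increment is at most $t^{-3}$. Each of the next $\ell+1$ increments is at most $4N/n^2=4\ell/n$, so their sum is at most $8\ell^2/n\le32t^{-3}$. The last is at most $4/m'\le4(t')^{-3}$, where the primes refer to the next cell. Hence
$$f^*\le d_0+37\sum_{\text{cells}}t^{-3}.$$
In all but finitely many cells every radius $r$ satisfies $r\le2a$, and then
$$t^{-3}\le L\,t^{-p-2}\le\sum_{r\text{ in the cell}}\Big(\frac{100}{\omega(\lceil r/2\rceil)}\Big)^\theta .$$
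By \eqref{omega}, $f^*<\infty$.
\end{proof}

\begin{thm}\label{sharp}
Let $1\le p<\infty$ and let $v:\{1,2,\dots\}\to(0,\infty)$ be nondecreasing. Let $\mathcal G_v$ be the class of rooted unweighted graphs with $\#B_r\le v(r)$ for all large $r$. Then these assertions are equivalent:
\begin{enumerate}
\item $\displaystyle\sum_{r=1}^\infty\Big(\frac r{v(r)}\Big)^{(p+2)/(2p+1)}=+\infty$;
\item every graph in $\mathcal G_v$ has an exhaustion $\gamma$ with $|\Delta\gamma|\le1$ and $|\nabla\gamma|_p\le1$;
\item every graph in $\mathcal G_v$ satisfies $(\mathrm{OY}_p)$;
\item for every graph in $\mathcal G_v$, stochastic completeness is equivalent to $(\mathrm{OY}_p)$.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{volume} gives (1)$\Rightarrow$(2), Lemma \ref{easy} gives (2)$\Rightarrow$(3), Theorem \ref{known} gives (3)$\Rightarrow$(4), and Theorem \ref{example} gives (4)$\Rightarrow$(1).
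\end{proof}

\begin{rem}
For $v(r)=Cr^\beta$ the condition reads $\beta\le3(p+1)/(p+2)$. This exponent equals $2$ for $p=1$ and tends to $3$ as $p\to\infty$. For $p=2$, the bound $\#B_r=O(r^{9/4}(\log r)^\alpha)$ implies the full Omori--Yau principle exactly when $\alpha\le5/4$.
\end{rem}

\section{Further remarks}

(1) \emph{Exact solutions need not exist.} Take the path $0,1,2,\dots$ and attach at each $n\ge1$ a further path $T_n$ with $n!$ new vertices. This unweighted tree has degree at most $3$, so it is stochastically complete. We claim that no function $\gamma\ge0$ satisfies
$$-C(1+\gamma)\le\Delta\gamma\le-c$$
off a finite set, with constants $c,C>0$. The left inequality gives $1+\gamma(n+1)\le(C+3)(1+\gamma(n))$ for large $n$, so $\gamma(n)$ grows at most exponentially. Summing the right inequality over $T_n$ gives $\gamma(n)\ge c\,n!$ for large $n$, a contradiction.

Hence $\Delta\gamma$ cannot be kept away from zero in Theorem \ref{main}(4). Moreover, no exhaustion of this tree solves $\Delta\gamma=-1$, or $\Delta\gamma+\lambda\gamma=0$ with $\lambda>0$, even off a finite set.

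\medskip
(2) \emph{Admissibility cannot be relaxed.} Suppose that $b(z,y)>\eta\rho(y)\mu(y)$ for some $z$, some $\eta>0$ and infinitely many $y$. Consider the star formed by $z$ and the edges at $z$, with the same weights. A bounded nonnegative solution of $\Delta u+\lambda u=0$ on the star satisfies $u(y)\le u(z)$ at every leaf. Then $\Delta u(z)\ge0$, so $u=0$, and the star is stochastically complete. But $\Delta\gamma\le\rho$ on the star forces $\gamma(y)\le\gamma(z)+1/\eta$ for infinitely many $y$. Thus, on stars, Theorem \ref{main}(3) holds precisely for admissible $\rho$. For a given graph on which $1$ is not admissible, our results do not in general decide whether an exhaustion with bounded Laplacian exists.

\medskip
(3) \emph{Reversibility is essential.} The one-sided converse in \cite{Spieksma} does not require reversibility, but Theorem \ref{main} does. Take the states $0,1,2,\dots$ and $1',2',\dots$, and write $0'=0$. Let the chain jump from $n$ to $n+1$ at rate $1$. For $n\ge1$, let it also jump from $n$ to $n'$ at rate $1$, and from $n'$ to $(n-1)'$ at rate $2^n$. The chain is irreducible and locally finite. It does not explode, since its generator $\mathcal L$ satisfies $\mathcal L\gamma\le1$ for $\gamma(n)=\gamma(n')=n$. However, every function $f$ with $\mathcal Lf$ bounded is bounded on $\{1',2',\dots\}$.

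\medskip
(4) \emph{The range $p\ge2$ in Theorem \ref{gradient} is optimal.} The anti-tree with $s_r=(r+1)^2$ has cubic volume growth, so it is stochastically complete. For $1\le p<2$, the radial function with increments $d_r=s_{r+1}^{-1/p}$ is bounded. Its flux $\Phi_r=s_rs_{r+1}^{1-1/p}$ is increasing. By \eqref{radial}, $\Delta f<0$ and $|\nabla^+f|_p=1$ everywhere.

\medskip
(5) \emph{Completeness does not close the gap.} Borb\'ely \cite{Borbely} found a geodesically and stochastically complete manifold on which the Omori--Yau principle fails. A discrete counterpart of geodesic completeness is the existence of an exhaustion with $|\nabla\gamma|_2\le1$, and the graphs of Theorem \ref{example} have one. Indeed, for large $R=2^k$, split $\{R\le r<2R\}$ into $R/2$ pairs of consecutive spheres. At least $R/4$ of the pairs have at most $32R^2$ vertices, and we let a radial function increase by $1/(6R)$ across each of those. So for $p=2$ these graphs have an exhaustion with bounded gradient and, by Theorem \ref{main}, another with bounded Laplacian. By Lemma \ref{easy}, no exhaustion has both properties.

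\end{document}
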